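\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PL}{\mathrm{PL}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\MDL}{\mathrm{MDL}}
\newcommand{\EMDL}{\mathrm{EMDL}}
\newcommand{\DQBF}{\mathrm{DQBF}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXPTIME}{\mathsf{NEXPTIME}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\dep}[1]{\mathrm{dep}(#1)}
\newcommand{\miss}[1]{\mathrm{miss}(#1)}

\title{A short proof of the complexity of validity\\
for propositional dependence logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Virtema's theorem that validity in propositional
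dependence logic is $\NEXPTIME$-complete. It consists of one induction on
formulae and a four-line description of a run of a Turing machine, and it
assumes no earlier complexity result. One further lemma gives
$\NEXPTIME$-completeness for modal and extended modal dependence logic, which is
Hannula's sharpening of Virtema's bounds for these logics.
\end{abstract}

\section{Introduction}

Many statements about data say that some quantities determine another. In a
timetable, the train and the station determine the time of departure. In the
record of a computation, the time determines the position of the head, while the
time and a tape cell together determine a symbol. Such a statement concerns a
whole table, and says nothing about a single row.

V\"a\"an\"anen's \emph{dependence logic} \cite{va07} has atomic formulae for
these statements. They are evaluated on sets of assignments, called
\emph{teams}, in a semantics that goes back to Hodges \cite{hodges}. Adding the
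atoms to propositional logic and to modal logic gives \emph{propositional
dependence logic} $\PD$ (see \cite{yang}) and \emph{modal dependence logic}
$\MDL$ \cite{va08}. In the \emph{extended modal dependence logic} $\EMDL$ of
Ebbing et~al.\ \cite{emdl}, the arguments of an atom may be modal formulae.

These logics lack classical negation, so validity has to be studied separately
from satisfiability. Satisfiability for $\PD$ is $\NP$-complete \cite{lohvo},
whereas Virtema \cite{virtema} proved that validity is $\NEXPTIME$-complete. He
also showed that validity for $\MDL$ and $\EMDL$ is $\NEXPTIME$-hard and belongs
to $\NEXPTIME^{\NP}$. Hannula \cite{hannula}, in the course of classifying the
entailment problem, lowered the last bound to $\NEXPTIME$.

Virtema's propositional upper bound uses the model checking theorem of Ebbing and
Lohmann \cite{eblo}. His lower bound uses the $\NEXPTIME$-hardness of dependency
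quantified Boolean formulae ($\DQBF$) \cite{pr79,pra01}. To verify the reduction,
he splits the full team so that one part is minimal, and then extracts Skolem
functions from that part by an exchange argument and a covering argument. The
simplest proofs we know of the hardness of $\DQBF$ are the two of Chen et~al.\
\cite{chen}. One starts from the hardness of succinct $3$-colourability, the
other from a Cook--Levin tableau, and both need a conversion from circuits to
formulae. Hannula's modal upper bound passes through intuitionistic disjunction,
a modal logic with relation symbols, and an oracle version of Ladner's algorithm
\cite{ladner}.

In this article we prove all three completeness results for validity directly
from the definitions. We first show that a formula is valid exactly when its
dependence atoms can be replaced by graphs of Boolean functions so that the
result is classically valid. After that, teams play no role. The propositional
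upper bound is a truth table check. For the lower bound, the functions are the
state, the head position and the tape of a Turing machine, and the classical
formula repeats the definition of an accepting run. Thus we need no model
checking theorem, no minimal split, no intermediate complete problem and no
circuits. For the modal upper bound we build one Kripke model greedily and
evaluate the formula in it.

The contribution is this shorter route. The devices along it have the following
sources. Replacing atoms by functions goes back to
\cite{va08,sevenster,emdl}. The two lemmas of Section~\ref{sec:instances} are
direct forms of the normal form and the disjunction property used for the modal
upper bounds in \cite{virtema,hannula} (see also \cite{yang}), and guessing the
functions before testing classical validity is also Hannula's strategy. Here we
use the lemmas for the lower bound as well. The shape of our hard formulae, a
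disjunction of a classical formula and dependence atoms, is Virtema's, as is the
idea of complementing the functions. A related use of disjunctions of atoms
appears in \cite{hkvv}. Keeping two copies of a function in order to read it at
two arguments is standard for $\DQBF$ \cite{pr79,chen}. The greedy model is a
variant of the usual fixed-point computation of modal types, for which see Pan,
Sattler and Vardi \cite{psv}.

Section~\ref{sec:prelim} contains the definitions, and
Section~\ref{sec:instances} the passage from team semantics to classical
semantics. Section~\ref{sec:pd} proves the theorem for $\PD$.
Section~\ref{sec:modal} treats $\MDL$ and $\EMDL$.

\section{Preliminaries}\label{sec:prelim}

We write $\NEXPTIME$ for the class of languages accepted by nondeterministic
Turing machines in time $2^{n^{O(1)}}$. As usual, we may take the machines to
have a single tape, infinite to the right. Hardness refers to polynomial-time
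many-one reductions.

\subsection{Propositional logics}

The formulae of $\PD$ are given by
\[
\varphi ::= p \mid \neg p \mid (\varphi\wedge\varphi) \mid (\varphi\vee\varphi)
\mid \dep{p_1,\dots,p_r,q},
\]
where $p,p_1,\dots,p_r,q$ are proposition symbols. Those without dependence atoms
form $\PL$. A \emph{propositional team} is a set $X$ of assignments
$s\colon D\to\{0,1\}$ with a common finite domain $D$.

\begin{definition}
For formulae whose symbols lie in the domain of $X$, let
\begin{align*}
X\models p &\iff s(p)=1 \text{ for all } s\in X,\\
X\models \neg p &\iff s(p)=0 \text{ for all } s\in X,\\
X\models \varphi_1\wedge\varphi_2 &\iff
  X\models\varphi_1 \text{ and } X\models\varphi_2,\\
X\models \varphi_1\vee\varphi_2 &\iff
  X=X_1\cup X_2 \text{ for some } X_1\models\varphi_1
  \text{ and } X_2\models\varphi_2,\\
X\models \dep{p_1,\dots,p_r,q} &\iff
  \text{members of $X$ that agree on $p_1,\dots,p_r$ agree on $q$}.
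\end{align*}
A formula is \emph{valid} if it is satisfied by every team whose domain contains
its symbols.
\end{definition}

\subsection{Modal logics}

Modal logic $\ML$ extends $\PL$ by the operators $\Diamond$ and $\Box$. The logic
$\EMDL$ extends $\ML$ by the atoms $\dep{\alpha_1,\dots,\alpha_r,\beta}$ with
$\alpha_1,\dots,\alpha_r,\beta\in\ML$. In its fragment $\MDL$, these arguments
must be proposition symbols. A \emph{team} of a Kripke model $\K=(W,R,V)$ is a
set $T\subseteq W$, and $R[T]$ is the set of all successors of members of $T$.

\begin{definition}
The relation $\K,T\models\varphi$ is defined as above for literals, $\wedge$ and
$\vee$, with worlds in place of assignments. Further,
\begin{align*}
\K,T\models\Box\varphi \iff{}& \K,R[T]\models\varphi,\\
\K,T\models\Diamond\varphi \iff{}&
  \K,T'\models\varphi \text{ for some } T'\subseteq R[T]\\
  &\text{that contains a successor of each } w\in T,\\
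\K,T\models\dep{\alpha_1,\dots,\alpha_r,\beta} \iff{}&
  \text{members of $T$ that agree on $\alpha_1,\dots,\alpha_r$ agree on $\beta$}.
\end{align*}
Here $w$ and $v$ agree on $\alpha$ if both or neither of the teams $\{w\}$ and
$\{v\}$ satisfy $\alpha$. A formula is \emph{valid} if it is satisfied by every
team of every Kripke model that interprets its symbols.
\end{definition}

The assignments with domain $D$ form a Kripke model, with $R=\emptyset$ and
$V(p)=\{s\mid s(p)=1\}$. Thus propositional teams are a special case of modal
teams. We reserve the words \emph{true} and \emph{false} for the classical
semantics at a single world or assignment.

\section{Classical instances of dependence formulae}\label{sec:instances}

A dependence atom says that some function computes its last argument from the
others. An instance of a formula names these functions.

\begin{definition}
An \emph{instance} of $\varphi\in\EMDL$ is obtained by replacing every occurrence
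of an atom $\dep{\alpha_1,\dots,\alpha_r,\beta}$ by
\[
\beta\leftrightarrow g(\alpha_1,\dots,\alpha_r),
\]
where $g\colon\{0,1\}^r\to\{0,1\}$ is chosen separately for each occurrence.
Instances are evaluated classically. An instance is \emph{classically valid} if
it is true at all worlds of all Kripke models.
\end{definition}

We regard the displayed expression as a single Boolean connective, given by a
truth table and applied to $\alpha_1,\dots,\alpha_r,\beta$. Hence an instance of
a formula of length $n$ has at most $n$ subformulae, and it is specified by at
most $n$ tables of at most $2^n$ bits each. An instance without modal operators
is classically valid just in case it is a tautology.

\begin{lemma}\label{lem:team}
Let $\varphi\in\EMDL$. Then $\K,T\models\varphi$ if and only if some instance of
$\varphi$ is true at every world of $T$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. For literals the claim is the definition. Each
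argument of a dependence atom is its own only instance, so by induction it is
satisfied by $\{w\}$ exactly when it is true at $w$. The atom therefore holds
exactly when, on $T$, the truth value of $\beta$ is a function of those of
$\alpha_1,\dots,\alpha_r$. Any such function extends to all of $\{0,1\}^r$.

An instance of any other formula is obtained by choosing instances of its
immediate subformulae independently. Let $U_1,U_2$, or $U$, be the sets of worlds
at which the chosen instances are true. The cases $\wedge$, $\vee$, $\Box$ and
$\Diamond$ follow, respectively, from these four facts.
\begin{itemize}
\item $T\subseteq U_1$ and $T\subseteq U_2$ iff $T\subseteq U_1\cap U_2$.
\item $T=T_1\cup T_2$ for some $T_1\subseteq U_1$ and $T_2\subseteq U_2$ iff
  $T\subseteq U_1\cup U_2$. (Take $T_j=T\cap U_j$.)
\item $R[T]\subseteq U$ iff every $w\in T$ has all its successors in $U$.
\item Some $T'\subseteq R[T]\cap U$ contains a successor of each $w\in T$ iff
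  every $w\in T$ has a successor in $U$. (Take $T'=R[T]\cap U$.)\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:valid}
A formula $\varphi$ of $\PD$ or of $\EMDL$ is valid if and only if it has a
classically valid instance.
\end{lemma}

\begin{proof}
If $\varphi$ has such an instance, then every team satisfies $\varphi$ by
Lemma~\ref{lem:team}. For the converse in the case of $\PD$, apply
Lemma~\ref{lem:team} to the team of all assignments to the symbols of $\varphi$.
In the case of $\EMDL$, suppose that each instance is false somewhere in some
model, and let $\K=(W,R,V)$ be the disjoint union of these models. Truth at a
world depends only on the summand containing it, so no instance is true
throughout $W$. By Lemma~\ref{lem:team}, $\K,W\not\models\varphi$.
\end{proof}

\section{Complexity of validity in propositional dependence logic}\label{sec:pd}

We begin with the upper bound.

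\begin{lemma}\label{lem:upper}
Validity of $\PD$-formulae can be decided in $\NEXPTIME$.
\end{lemma}

\begin{proof}
Given a formula of length $n$, guess an instance and check that it is true under
each of the at most $2^n$ assignments. This takes time $2^{O(n)}$, and it is
correct by Lemma~\ref{lem:valid}.
\end{proof}

For the lower bound we need functions whose values are strings. For tuples $u$
and $y=(y_1,\dots,y_l)$ of proposition symbols, put
\[
\miss{u;y} := \dep{u,y_1}\vee\dots\vee\dep{u,y_l}.
\]
The instance of this formula given by $g_1,\dots,g_l$ is false precisely when
$y_j=1-g_j(u)$ for every $j$. So, up to equivalence,
\begin{equation}\label{eq:miss}\tag{$*$}
\text{the instances of $\miss{u;y}$ are exactly the statements $y\neq G(u)$,}
\end{equation}
where $G$ ranges over all functions $\{0,1\}^{|u|}\to\{0,1\}^l$.

\begin{lemma}\label{lem:lower}
Validity of $\PD$-formulae is $\NEXPTIME$-hard.
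\end{lemma}

\begin{proof}
Let $M$ be a one-tape machine witnessing that $L\in\NEXPTIME$. Code its states
and tape symbols by strings in $\{0,1\}^k$. Its transition relation $\Delta$
consists of tuples (state, symbol read, new state, symbol written, move), where
the move is $-1$, $0$ or $1$. The machine starts on cell $0$ in state
$\mathit{start}$, and we let it idle once it reaches the state $\mathit{accept}$.

Let $x=x_0\dots x_{n-1}$ be an input, and let $x_j$ be the blank symbol for
$j\geq n$. For a suitable polynomial $m=m(n)\geq 1$ and $N=2^m>n$, we have
$x\in L$ if and only if $M$ has a run $C_0,\dots,C_{N-1}$ on $x$ that ends in the
state $\mathit{accept}$. Such a run stays within the cells $0,\dots,N-1$.

\smallskip\noindent\emph{The formula.}
Take tuples $t,t',i,h,h'$ of length $m$ and $q,q',a,a'$ of length $k$, made of
pairwise distinct proposition symbols. We read the tuples of length $m$ as binary
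numbers below $N$. The intention is that at time $t$ the state is $q$, the head
is on cell $h$, and cell $i$ contains $a$. The primed tuples give the same data
at time $t'$, for the same cell $i$. Let $\theta_x$ be the conjunction of
\begin{align}
t'=t \;&\to\; q'=q\wedge h'=h\wedge a'=a, \label{eq:copy}\\
t=0 \;&\to\; q=\mathit{start}\wedge h=0\wedge a=x_i, \label{eq:init}\\
t'=t+1 \;&\to\; \big(i=h\wedge (q,a,q',a',h'-h)\in\Delta\big)
  \vee\big(i\neq h\wedge a'=a\big), \label{eq:step}\\
t=N-1 \;&\to\; q=\mathit{accept}, \label{eq:acc}
\end{align}
and let
\[
\varphi_x := \miss{t;q,h}\vee\miss{t,i;a}\vee
\miss{t';q',h'}\vee\miss{t',i;a'}\vee\theta_x .
\]

We can write $\theta_x$ in $\PL$ in polynomial time. Equality is tested bit by
bit. With bit $0$ the least significant, $v=u+1$ stands for
\[
\bigvee_{j<m}\Big(\neg u_j\wedge v_j\wedge
\bigwedge_{l<j}(u_l\wedge\neg v_l)\wedge
\bigwedge_{j<l<m}(u_l\leftrightarrow v_l)\Big),
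\]
and $a=x_i$ stands for
\[
\bigvee_{j<n}(i=j\wedge a=x_j)\vee
\Big(a=\mathit{blank}\wedge\bigwedge_{j<n}i\neq j\Big).
\]
Membership in $\Delta$ is a disjunction over the finitely many transitions, the
move being expressed by $h=h'+1$, $h'=h$ or $h'=h+1$. Finally we expand $\to$ and
$\leftrightarrow$ and push the negations inwards. This increases the size only
linearly, since $\leftrightarrow$ occurs only between proposition symbols.

\smallskip\noindent\emph{Correctness.}
By Lemma~\ref{lem:valid} and \eqref{eq:miss}, $\varphi_x$ is valid if and only if
there are functions $S,A,S',A'$ such that $\theta_x$ is true for all $t,t',i<N$
when
\[
(q,h)=S(t),\qquad a=A(t,i),\qquad (q',h')=S'(t'),\qquad a'=A'(t',i).
\]
Now \eqref{eq:copy} says that $S'=S$ and $A'=A$. Given this, let $C_t$ consist of
the state and head position $S(t)$ and the tape $A(t,0)\dots A(t,N-1)$. Then
\eqref{eq:init} says that $C_0$ is the initial configuration on $x$. Condition
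\eqref{eq:step} says that $C_{t+1}$ arises from $C_t$ by applying a transition at
the head and leaving every other cell unchanged. In particular, by induction on
$t$, only codes of actual states and symbols occur. Condition \eqref{eq:acc} says
that $C_{N-1}$ is accepting. Hence suitable functions exist if and only if $M$
has an accepting run $C_0,\dots,C_{N-1}$ on $x$, that is, if and only if
$x\in L$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together give the main theorem of
\cite{virtema}.

\begin{theorem}\label{thm:pd}
Validity of $\PD$-formulae is $\NEXPTIME$-complete.
\end{theorem}

\section{Complexity of validity in modal dependence logics}\label{sec:modal}

By Lemma~\ref{lem:valid}, propositional and modal validity coincide for
$\PD$-formulae: both mean that some instance is a tautology. So
Lemma~\ref{lem:lower} carries over.

\begin{corollary}\label{cor:hard}
Validity is $\NEXPTIME$-hard for both $\MDL$ and $\EMDL$.
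\end{corollary}

For the upper bound, all we need is a modal substitute for the truth table check.

\begin{lemma}\label{lem:greedy}
Given an instance $\psi$ of an $\EMDL$-formula of length $n$, one can decide in
deterministic time $2^{O(n^2)}$ whether $\psi$ is classically valid.
\end{lemma}

\begin{proof}
The \emph{type} of a world is the set of subformulae of $\psi$ that are true at
it. There are at most $2^n$ types. We build a model $\K$, starting with no
worlds. A \emph{candidate} is a new world, specified by truth values for the
symbols of $\psi$ and by a set of at most $n$ existing worlds as its successors.
As long as some candidate has a type that does not yet occur in $\K$, add one
such candidate. When there is none, accept if and only if $\psi$ is true at every
world of $\K$.

Existing worlds never gain successors, so their types never change. Hence at most
$2^n$ worlds are added. Each round examines at most $2^n(2^n+1)^n$ candidates,
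and the type of each is computed from the types of its successors in time
$2^{O(n)}$. This gives the time bound.

If $\psi$ is classically valid, the algorithm accepts. For the converse it
suffices to show that the type of every world of every model occurs in the final
model $\K$. This follows, for $d$ greater than the modal depth of $\psi$, from
the following claim.
\begin{quote}
For every $d\geq 0$ and every world $w$ of any model, some world of $\K$ agrees
with $w$ on all subformulae of $\psi$ of modal depth less than $d$.
\end{quote}
For $d=0$ we only need $\K$ to be nonempty, and the first round adds a world.
Assume the claim for $d$, and let $w$ be given. For each subformula
$\Diamond\chi$ that is true at $w$, pick a successor of $w$ at which $\chi$ is
true. For each subformula $\Box\chi$ that is false at $w$, pick one at which
$\chi$ is false. This gives successors $v_1,\dots,v_r$ with $0\leq r\leq n$. Let
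$u_1,\dots,u_r$ be worlds of $\K$ provided for them by the claim, and let $u$ be
the candidate with the valuation of $w$ and the successors $u_1,\dots,u_r$. For a
subformula $\Diamond\chi$ of depth at most $d$,
\begin{align*}
\Diamond\chi\text{ is true at }w
&\iff \chi\text{ is true at some }v_j\\
&\iff \chi\text{ is true at some }u_j
\iff \Diamond\chi\text{ is true at }u.
\end{align*}
The same holds for $\Box\chi$, with ``false'' in place of ``true''. Every
subformula of depth at most $d$ is a Boolean combination of such formulae and of
proposition symbols, so $u$ and $w$ agree on it. Since the construction has
stopped, the type of the candidate $u$ occurs in $\K$. This proves the claim for
$d+1$.
\end{proof}

We obtain Hannula's result \cite{hannula}, and in particular the
$\NEXPTIME^{\NP}$ upper bound of \cite{virtema}.

\begin{theorem}
Validity is $\NEXPTIME$-complete for both $\MDL$ and $\EMDL$.
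\end{theorem}

\begin{proof}
Hardness is Corollary~\ref{cor:hard}. For membership, guess an instance of the
input formula and run the algorithm of Lemma~\ref{lem:greedy} on it. By
Lemma~\ref{lem:valid}, some guess is accepted if and only if the input is valid.
\end{proof}

\section{Conclusion}

We have shown from the definitions that validity is $\NEXPTIME$-complete for
$\PD$, $\MDL$ and $\EMDL$. Both bounds come from Lemma~\ref{lem:valid}, by which
each dependence atom acts as an existential quantifier over Boolean functions.
The truth tables of these functions are short enough to be guessed in exponential
time, and long enough to hold a computation of exponential length. We have not
considered the entailment problem, whose complexity for all three logics is
determined in \cite{hannula}.

\end{document}
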